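\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\DD}{\mathcal D}

\begin{document}

\title[Differential-algebraic hypersurfaces by interpolation]{An elementary proof of the finiteness theorems on differential-algebraic hypersurfaces}
\author{Claude}
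\date{Autonomous unpublished manuscript}


\begin{abstract}
A short algebraic proof is given of the following theorem of Freitag and Moosa: over a partial differential field that is finitely generated over its constants, all but finitely many codimension one subvarieties of a differential-algebraic variety come from a single differential-rational map to the constants.
The underlying theorem of Jouanolou and Hrushovski is reduced to a dimension count among polynomials of bounded degree, by an interpolation formula that attaches a logarithmic $1$-form to each hypersurface.
No use is made of compactification, resolution of singularities, cohomology, or finiteness of class groups.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
A polynomial vector field with infinitely many invariant hypersurfaces has a rational first integral.
This principle goes back to Darboux and Jouanolou, and it entered differential-algebraic geometry through an unpublished manuscript of Hrushovski that builds on~\cite{jouanolou}.

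\begin{theorem}[Hrushovski~\cite{hrushovski}]
\label{hrushovski}
An irreducible ordinary differential-algebraic variety over $\mathbb C$ with infinitely many codimension one subvarieties over $\mathbb C$ has a constant outside $\mathbb C$ in its differential function field.
\end{theorem}

Freitag and Moosa~\cite{fm} extended this in two stages.
The first concerns algebraic varieties carrying a family of affine spaces of $m$-tuples of tangent vectors; the terminology is recalled in Definition~\ref{dvariety}.

\begin{customthm}{A}[Freitag--Moosa]
Let $(V,S)$ be a $D$-variety of type $(m,r)$ over an algebraically closed field $F$ of characteristic zero.
If all its $D$-constants lie in $F$, then its codimension one $D$-subvarieties over $F$ are finite in number.
\end{customthm}

\noindent
The second is the main theorem of~\cite{fm}.
It allows several commuting derivations $\Delta$ and nonconstant coefficients, and assumes nothing about the function field.

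\begin{customthm}{B}[Freitag--Moosa]
Let $(K,\Delta)$ be a differentially closed field of characteristic zero with constants $\mathcal C$.
Let $L\subseteq K$ be finitely generated as a $\Delta$-field over some subfield $F\subseteq\mathcal C$, put $L_0=L\cap\mathcal C$, and let $X\subseteq K^n$ be an $L$-irreducible $\Delta$-variety.
Then there are an algebraic variety $V$ over $L_0$ and a dominant $\Delta$-rational map $f:X\to V(\mathcal C)$ over $L$ with the following property.
With finitely many exceptions, each $L$-irreducible $\Delta$-subvariety of codimension one in $X$ is an $L$-irreducible component of $f^{-1}\big(W(\mathcal C)\big)$ for some algebraic subvariety $W\subseteq V$ over $L_0$.

If the constants of $L\langle X\rangle$ lie in $L$, then there are only finitely many such $\Delta$-subvarieties.
\end{customthm}

\noindent
Theorem~\ref{hrushovski} is a special case, and the applications in~\cite{fm} to heights, ranks and $\aleph_0$-categoricity are all deduced from Theorem~B.
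The purpose of this note is to prove Theorems~A and~B directly by elementary algebra.

For vector fields on affine space, linear algebra has long been known to suffice; see the appendix of~\cite{singer} for the plane, and~\cite{llibre-zhang} in general.
There an invariant hypersurface has an equation $f$, and $Df/f$ is a polynomial whose degree is bounded independently of $f$.
On an arbitrary variety a hypersurface need not have an equation, and the existing proofs deal with this in one of two ways.
Following Jouanolou~\cite{jouanolou} and Ghys~\cite{ghys}, one can pass to a smooth compact model and use the finite dimensionality of $H^1(\Omega^1_{\mathrm{cl}})$, as is done in~\cite{cms} and~\cite{fm}.
Alternatively, Bell, Launois, Le\'on S\'anchez and Moosa~\cite[\S6]{bllm} descend to a finitely generated field, over which the divisor class group can be killed by a localisation, and treat principal ideals by B\'ezout-type estimates.
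That argument is in turn used by Bell, Moosa and Topaz~\cite{bmt}.

Our observation is that neither is needed.
Project the variety onto affine space, and let $f$ be the equation of the image of a hypersurface.
The form $df/f$ has the right pole along that hypersurface, but it has unwanted poles on the other sheets above $f=0$.
Lagrange interpolation removes these while raising degrees by only a bounded amount ($\S$\ref{section-forms}).
One can then count dimensions as on affine space, and Theorem~A follows ($\S$\ref{section-dvar}).
For Theorem~B we work with height one prime ideals rather than with dimension functions ($\S$\ref{section-dav}).
Since height is unaffected by localisation, nonconstant coefficients then need no separate argument.
We do not reprove the theorem on compact complex manifolds that serves as a tool in~\cite{fm}.

Several ingredients are borrowed.
Counting logarithmic forms by their poles is Jouanolou's idea, and our use of the Lie derivative is that of Ax~\cite{ax} and Rosenlicht~\cite{rosenlicht}.
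The interpolation formula is the classical one behind Euler's lemma on the different and Weierstrass's differentials of the third kind on plane curves; what we add is its use, with a uniform degree bound, in place of cohomology.
Noether normalisation was applied to this problem by Hamann~\cite[Theorem~2.6]{hamann}, for special fields of constants and assuming that the polynomial subring is preserved by the derivation.
Proposition~\ref{structure}(a) is a standard consequence of Ritt--Kolchin theory, close to the structure theorem of Tressl~\cite{tressl}, and the finiteness of the set of maximal free derivatives is also the key to~\cite[\S5.3]{fm}.
We include proofs of all of these, assuming only textbook commutative algebra and the basic facts listed in~$\S$\ref{subsection-review}.

\bigskip
\section{Logarithmic forms by interpolation}
\label{section-forms}

\noindent
Fix a field $k$ of characteristic zero and let $R=k[x_1,\dots,x_n]$, with $n\geq1$.
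In this section $A$ is a domain of the form
\begin{equation}
\label{standard}
A=R[1/h][y]\cong R[1/h][t]/(P),\qquad P'(y)\in A^\times,
\end{equation}
where $0\neq h\in R$, the polynomial $P\in R[t]$ is monic in $t$, and $P'=\partial P/\partial t$.
We write $e$ for the total degree of $P$ in $x_1,\dots,x_n,t$.

Every finitely generated $k$-domain of positive dimension takes this form once a suitable element is inverted.
Indeed, by Noether normalisation it is finite over some such $R$, and it contains a primitive element $y$ for its fraction field over $k(x)$.
Let $P$ be the minimal polynomial of $y$.
Express $1/P'(y)$ and the generators of the algebra as polynomials in $y$ over $k(x)$, and let $h$ be a common denominator.

The ring $A$ is finite and \'etale over $R[1/h]$.
Hence it is the intersection of its localisations at height one primes.
Moreover, each height one prime $\qq$ lies over $(f)$ for some irreducible $f\in R$ not dividing $h$, and $\qq A_\qq=fA_\qq$.

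Let $E=\Frac(A)$.
By a {\em form} we mean an element of $\Omega_{E/k}=\bigoplus_iE\,dx_i$, and we call it {\em regular at $\qq$} if it lies in $\bigoplus_iA_\qq\,dx_i$.
As $P'(y)$ is a unit, $du$ is regular at $\qq$ for all $u\in A_\qq$.
The {\em co-ordinates} of a form are its coefficients in the $k(x)$-basis
$$\varepsilon_{ij}=\frac{y^j\,dx_i}{P'(y)},\qquad 1\leq i\leq n,\quad 0\leq j<\deg_tP.$$
So a form is regular at all height one primes if and only if its co-ordinates lie in $R[1/h]$.
We write $\partial_i=\partial/\partial x_i$, and extend total degree to rational functions by $\deg(g/f)=\deg g-\deg f$.

\begin{proposition}
\label{interpolation}
For each height one prime $\pp$ of $A$, lying over $(f)$, there is a form $\omega_\pp$ such that
\begin{itemize}
\item[(a)] $\omega_\pp-df/f$ is regular at $\pp$, and $\omega_\pp$ is regular at all other height one primes;
\item[(b)] the co-ordinates of $\omega_\pp$ lie in $f^{-1}R$ and have degree at most $e^2$.
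\end{itemize}
\end{proposition}

\begin{proof}
The statement is invariant under $k$-linear changes of $x_1,\dots,x_n$.
Since $k$ is infinite, we may therefore assume that $x_i^{\deg f}$ occurs in $f$ for every $i$.

Fix $i$, let $T=k[x_l:l\neq i]$, and let $\Lambda$ be an algebraic closure of $\Frac(T)$.
View $f=f(x_i)$ and $P=P(x_i,t)$ as polynomials over $T$.
If $\qq$ is a prime of $A$ over $(f)$ then $A/\qq$ is an algebraic extension of $T$.
Let $\Sigma_\qq\subseteq\Lambda^2$ be the set of images of $(x_i,y)$ under the $T$-embeddings $A/\qq\to\Lambda$.
These sets are finite, nonempty, Galois invariant and pairwise disjoint.
Their points are common zeros of $f$ and $P$, and so are integral over $T$.
Set
\begin{equation}
\label{lagrange}
g_i=\sum_{(\xi,\eta)\in\Sigma_\pp}\frac{f(x_i)}{x_i-\xi}\cdot\frac{P(\xi,t)}{t-\eta}\ \in\ \Lambda[x_i,t].
\end{equation}
The coefficients of $g_i$ are Galois invariant and integral over $T$, hence in $T$.
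Thus $g_i\in R[t]$, and $\deg_tg_i<\deg_tP$.
Having done this for each $i$, define
$$\omega_\pp=\sum_{i=1}^n\frac{g_i(y)}{fP'(y)}\,dx_i.$$

(a) The summand of~\eqref{lagrange} indexed by $(\xi,\eta)$ has the value $(\partial_if)(\xi)\,P'(\xi,\eta)$ at $(\xi,\eta)$.
It vanishes at every other common zero $(\xi',\eta')$ of $f$ and $P$: the first factor vanishes if $\xi'\neq\xi$, and the second does if $\xi'=\xi$.
It follows that
$$g_i(y)-P'(y)\,\partial_if\in\pp,\qquad\text{and}\qquad g_i(y)\in\qq\ \text{ for all $\qq\neq\pp$ over $(f)$.}$$
This gives~(a), because $f$ generates $\qq A_\qq$ when $\qq$ lies over $(f)$, and is a unit at the remaining height one primes.

(b) The function $-\deg$ is a valuation on $\Frac(T)$; extend it to $\Lambda$.
Let $(\xi,\eta)\in\Sigma_\pp$.
Then $\deg\xi\leq1$, as otherwise the term in $\xi^{\deg f}$ would have strictly larger degree than every other term of $f(\xi)=0$.
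In the same way $\deg\eta\leq e$, since $P(\xi,t)$ is monic with coefficients of degree at most $e$.
Now the two factors in~\eqref{lagrange} are the difference quotients
$$\frac{f(x_i)-f(\xi)}{x_i-\xi}\qquad\text{and}\qquad\frac{P(\xi,t)-P(\xi,\eta)}{t-\eta}.$$
The first is a polynomial over $k$ in $x_1,\dots,x_n,\xi$ of total degree less than $\deg f$.
The second is a polynomial over $k$ in $\xi,\eta,t$ and the $x_l$ with $l\neq i$, of total degree less than $e$.
So the coefficient of $x_i^at^j$ in $g_i$ has degree at most $\deg f-a+e^2$.
The coefficient of $t^j$ in $g_i$ is therefore an element of $R$ of degree at most $\deg f+e^2$, and dividing it by $f$ gives the $\varepsilon_{ij}$-co-ordinate of $\omega_\pp$.
\end{proof}

\bigskip
\section{Invariant hypersurfaces on algebraic $D$-varieties}
\label{section-dvar}

\noindent
Let $A$ be a finitely generated $k$-domain, and let $\DD$ be a finite set of $k$-linear derivations of $A$, which need not commute.
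A {\em $\DD$-prime} is a prime ideal preserved by every $D\in\DD$.
A {\em $\DD$-constant} is an element of $\Frac(A)$ killed by every $D\in\DD$.
Note that inverting a nonzero element of $A$ keeps us in this setting, and discards only finitely many height one primes.

For $k=\mathbb C$ the following is~\cite[Theorem~6.1]{bllm}.

\begin{theorem}
\label{core}
If every $\DD$-constant lies in $k$, then $A$ has only finitely many height one $\DD$-primes.
\end{theorem}

\begin{proof}
We may assume that $A$ has positive dimension, and hence that it is of the form~\eqref{standard}.
For $D\in\DD$, the Lie derivative is the $k$-linear operator on forms given by
$$\Lie_D\Big(\sum_iu_i\,dx_i\Big)=\sum_i\big(D(u_i)\,dx_i+u_i\,d(Dx_i)\big).$$
It preserves regularity at each height one prime, and for $u\in E$ it satisfies
$$\Lie_D(u\omega)=D(u)\,\omega+u\Lie_D\omega,\qquad \Lie_D(du)=d(Du).$$
The first identity is immediate.
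The second holds because the difference of its two sides is a $k$-linear derivation in $u$ that vanishes on $x_1,\dots,x_n$.

Let $\mathcal M$ be the $k$-span of the forms $\omega_\pp$ of Proposition~\ref{interpolation}, as $\pp$ ranges over the height one $\DD$-primes.
Some $\partial_if$ is not divisible by $f$, so $df/f$ is not regular at $\pp$.
Thus $\omega_\pp$ is the only one of these forms that fails to be regular at $\pp$, and they are linearly independent over $k$.
It therefore suffices to show that the map
$$\omega\longmapsto(\Lie_D\omega)_{D\in\DD}$$
on $\mathcal M$ has finite dimensional image and kernel.

\smallskip
{\em The image.}
Let $\pp$ be a height one $\DD$-prime, lying over $(f)$.
As $Df\in\pp$ we have $Df/f\in A_\pp$, so that $\Lie_D(df/f)=d(Df/f)$ is regular at $\pp$.
By Proposition~\ref{interpolation}(a), $\Lie_D\omega_\pp$ is regular at every height one prime.
Its co-ordinates are therefore in $R[1/h]$.

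Choose $M$ and $N$, independently of $\pp$, so that the finitely many forms $h^N(Dx_l)\varepsilon_{ij}$ and $h^N\Lie_D\varepsilon_{ij}$ all have co-ordinates in $R$ of degree at most $M$.
For $u\in k(x)$ we have
$$\Lie_D(u\,\varepsilon_{ij})=\sum_l(\partial_lu)(Dx_l)\,\varepsilon_{ij}+u\Lie_D\varepsilon_{ij},$$
and $\deg\partial_lu\leq\deg u$.
So by Proposition~\ref{interpolation}(b), the co-ordinates of $h^N\Lie_D\omega_\pp$ lie in $f^{-2}R$ and have degree at most $M+e^2$.
But $f^{-2}R\cap R[1/h]=R$, since $f$ does not divide $h$.
These co-ordinates are thus polynomials of degree at most $M+e^2$, and the image is finite dimensional.

\smallskip
{\em The kernel.}
Suppose that some $k$-linearly independent forms in the kernel are dependent over $E$, and take a shortest relation $\omega_0+\sum_{j\geq1}u_j\omega_j=0$ among them.
Applying $\Lie_D$ yields the shorter relation $\sum_{j\geq1}D(u_j)\,\omega_j=0$, which must be trivial.
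So each $u_j$ is a $\DD$-constant and lies in $k$, a contradiction.
Hence the kernel has dimension at most $\dim_E\Omega_{E/k}=n$.
\end{proof}

There is a relative version with no hypothesis on the $\DD$-constants.
Being a subfield of $\Frac(A)$, they form a finitely generated extension of $k$.

\begin{corollary}
\label{relative}
Let $c$ be a finite tuple generating the field of $\DD$-constants over~$k$.
For all but finitely many height one $\DD$-primes $\pp$, we have $k[c]\subseteq A_\pp$ and $k[c]\cap\pp A_\pp\neq0$.
\end{corollary}

\begin{proof}
Inverting an element, we may assume that $k[c]\subseteq A$.
The height one $\DD$-primes with $k[c]\cap\pp=0$ extend to distinct height one $\DD$-primes in the localisation of $A$ at $k[c]\setminus\{0\}$.
This is a finitely generated $k(c)$-domain, and Theorem~\ref{core} applies to it with $k(c)$ in place of $k$.
\end{proof}

We now deduce Theorem~A.
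Write $T^mV$ for the $m$th fibre power of the tangent bundle of $V$.

\begin{definition}[\cite{fm}]
\label{dvariety}
A {\em $D$-variety of type $(m,r)$} over $F$ consists of irreducible affine varieties $V$ and $S$ over $F$, with $S$ closed in $T^mV$, such that each fibre $S_a$ is an affine subspace of $(T_aV)^m$ of dimension $r$.
An irreducible closed $Y\subseteq V$ is a {\em $D$-subvariety} if $S_a\subseteq(T_aY)^m$ for all $a\in Y$.
We call $u\in F(V)$ a {\em $D$-constant} if $(du_a)^m$ is zero on $S_a$ for general $a$.
\end{definition}

\begin{proof}[Proof of Theorem~A]
The generic fibre of $S\to V$ is an affine space defined over $F(V)$, so it has an affine basis rational over $F(V)$.
After shrinking $V$, which loses only finitely many hypersurfaces, we thus have regular sections $s_0,\dots,s_r$ of $S\to V$ that affinely span every fibre.
Each $s_j$ is an $m$-tuple of vector fields.
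Let $\DD$ consist of the resulting $m(r+1)$ derivations of $F[V]$.
Then the ideal of a $D$-subvariety is a $\DD$-prime, and, by linearity of $(du_a)^m$, every $\DD$-constant $u$ is a $D$-constant.
Now apply Theorem~\ref{core}.
\end{proof}

\bigskip
\section{Hypersurfaces on $\Delta$-varieties}
\label{section-dav}

\noindent
In this section $\Delta=\{\delta_1,\dots,\delta_m\}$, and $K,\mathcal C,F,L,L_0,X$ are as in Theorem~B.

\medskip
\subsection{Preliminaries on codimension one}
\label{subsection-review}
We use three basic facts, for which see~\cite{kolchin}.
\begin{itemize}
\item The $L$-irreducible $\Delta$-subvarieties of $X$ correspond to the prime $\Delta$-ideals of its $\Delta$-co-ordinate ring over $L$.
\item A $\Delta$-variety over $L$ has finitely many $L$-irreducible components.
\item The fields $L$ and $\mathcal C$ are linearly disjoint over $L_0$.
\end{itemize}
Enlarging $K$ does not affect Theorem~B, so we assume that generic points over $L$ exist in $K$.
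For a $\Delta$-rational map $f$, the preimage of a set is understood as the Kolchin closure of its preimage in the domain of $f$.

Fix a generic point $b$ of $X$ over $L$, so that the $\Delta$-co-ordinate ring is $L\{b\}$.
Let $\nabla_tb$ be the tuple of derivatives of $b$ of order at most $t$.
An $L$-irreducible $\Delta$-subvariety $Y\subseteq X$, with generic point $b'$, has {\em codimension one} if
$$\trdeg_LL(\nabla_tb')=\trdeg_LL(\nabla_tb)-1\qquad\text{for all large }t.$$

\begin{lemma}
\label{height}
If $Y$ has codimension one then its ideal $Q_Y\subseteq L\{b\}$ has height one.
In particular, $Y$ is an $L$-irreducible component of every proper $\Delta$-subvariety of $X$ over $L$ that contains it.
\end{lemma}

\begin{proof}
For large $t$ the prime $Q_Y\cap L[\nabla_tb]$ has height one, by the dimension formula for finitely generated $L$-domains.
So $Q_Y\neq0$.
A chain of primes $0\subsetneq Q\subsetneq Q_Y$ would remain strict in $L[\nabla_tb]$ for large $t$, so there is no such chain.
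\end{proof}

\medskip
\subsection{Height one prime $\Delta$-ideals}
The next proposition reduces the study of these ideals to a single finitely generated algebra.

\begin{proposition}
\label{structure}
Let $B\subseteq K$ be finitely generated as a $\Delta$-ring over $F$.
There are $0\neq h\in B$, a finitely generated $F$-algebra $A\subseteq B[1/h]$, and a set $Z$ algebraically independent over $A$, such that
\begin{itemize}
\item[(a)] $B[1/h]=A[Z]$;
\item[(b)] each height one prime $\Delta$-ideal of $A[Z]$ is $\pp[Z]$ for some height one prime $\pp$ of $A$.
\end{itemize}
\end{proposition}

\begin{proof}
Take a $\Delta$-indeterminate $u_j$ for each generator of $B$.
Rank the derivatives $w=\delta_1^{r_1}\cdots\delta_m^{r_m}u_j$ lexicographically by $(\ord w,j,r_1,\dots,r_m)$, where $\ord w=\sum r_i$.
This is a well-ordering in which, for each $\delta\in\Delta$, we have $w<\delta w$, and $v<w$ implies $\delta v<\delta w$.
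Write $\bar w$ for the value of $w$ in $B$, and put $B_{<w}=F[\bar v:v<w]$.
Thus $\delta B_{<w}\subseteq B_{<\delta w}$.
Call $w$ {\em principal} if $\bar w$ is algebraic over $B_{<w}$, and {\em free} otherwise.

Suppose $w$ is principal.
Let $q$ be a nonzero polynomial of least degree over $B_{<w}$ with $q(\bar w)=0$, and let $s_w=q'(\bar w)\neq0$.
Then
\begin{equation}
\label{separant}
s_w\,\bar v\in B_{<v}\qquad\text{for every proper derivative $v$ of $w$.}
\end{equation}
For $v=\delta w$ this follows by applying $\delta$ to $q(\bar w)=0$, and applying $\delta$ to~\eqref{separant} passes from $v$ to $\delta v$.
In particular, derivatives of principal elements are principal.

Now consider the partial order of being a derivative.
By Dickson's lemma it has no infinite antichains.
So, for this partial order, there are only finitely many minimal principal elements and only finitely many maximal free elements.
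Let $\ell$ bound the orders of all of them, let $h$ be the product of the $s_w$ over the minimal principal $w$, and set
$$A=F[\bar v:\ord v\leq\ell][1/h],\qquad Z=\{\bar v: v\text{ is free and }\ord v>\ell\}.$$
By the definition of freeness, $Z$ is algebraically independent over $A$.
A principal element of order greater than $\ell$ is a proper derivative of a minimal one.
Hence~\eqref{separant} and induction on the ranking show that
\begin{equation}
\label{triangular}
\text{each $\bar v$ is a polynomial over $A$ in the variables $\bar w\in Z$ with $w\leq v$.}
\end{equation}
This proves~(a).

For~(b), let $Q$ be a height one prime $\Delta$-ideal of $A[Z]$ and let $\pp=Q\cap A$.
Suppose that $\pp=0$.
Then $Q$ extends to a height one prime $\Delta$-ideal of the localisation $\Frac(A)[Z]$.
This ring is a unique factorisation domain, so the extended ideal is generated by an irreducible $g$, and $g$ divides $\delta g$ for all $\delta\in\Delta$.
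Let $z=\bar w$ be the highest ranked variable in $g$.
As $\ord w>\ell$, the free element $w$ is not maximal, so $\delta w$ is free for some $\delta\in\Delta$.
That is, $\delta z$ is another variable in $Z$.
The coefficients of $g$ and its other variables are rational in the $\bar v$ with $v<w$, and for these $\delta v<\delta w$.
By~\eqref{triangular} and the chain rule,
$$\delta g=\frac{\partial g}{\partial z}\,\delta z+(\text{terms not involving }\delta z).$$
Since $g$ does not involve $\delta z$, it must divide $\partial g/\partial z$.
This is impossible in characteristic zero.

So $\pp\neq0$.
For any nonzero prime $\pp'\subseteq\pp$, the ideal $\pp'[Z]$ is a nonzero prime contained in $Q$, and hence equals $Q$.
Therefore $Q=\pp[Z]$ and $\pp$ has height one.
\end{proof}

\medskip
\subsection{The finiteness theorem}
It remains to put the pieces together.

\begin{proof}[Proof of Theorem~B]
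Write $L=F\langle a\rangle$ for a finite tuple $a$, and apply Proposition~\ref{structure} to $B=F\{a,b\}$ to obtain $h$, $A$ and $Z$.
Note that $L\{b\}$ is a localisation of $B$.

For $\delta\in\Delta$ and $u\in A$, expand $\delta u\in A[Z]$ over the monomials $\mu$ in $Z$:
$$\delta u=\sum_\mu D_{\delta,\mu}(u)\,\mu.$$
Each $D_{\delta,\mu}$ is an $F$-linear derivation of $A$.
As $A$ is finitely generated, these derivations form a finite set $\DD$.
By the quotient rule the same expansion holds for $u\in\Frac(A)$, so the $\DD$-constants lie in $\mathcal C$.
Let $c$ be a finite tuple generating them over $F$.

Let $V=\loc(c/L_0)$ be the Zariski locus of $c$ over $L_0$.
Since $c$ is a tuple of constants in $L\langle b\rangle$, there is a $\Delta$-rational map $f:X\to V(\mathcal C)$ over $L$ with $f(b)=c$.
To see that $f$ is dominant, note that on constant points any $\Delta$-polynomial over $L$ agrees with an ordinary polynomial over $L$.
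If the latter vanishes at $c$ then, by linear disjointness, it is an $L$-linear combination of polynomials over $L_0$ that vanish at $c$.
It therefore vanishes on $V$.

Now let $Y$ range over the $L$-irreducible $\Delta$-subvarieties of codimension one in $X$.
By Lemma~\ref{height}, those with $h\in Q_Y$ are components of the zero set of $h$, so there are finitely many, and we discard them.
For each of the others, the local ring $\mathcal O_Y=L\{b\}_{Q_Y}$ is the localisation of $B[1/h]$ at a height one prime $\Delta$-ideal.
By Proposition~\ref{structure}, that ideal is $\pp_Y[Z]$ for a height one prime $\pp_Y$ of $A$.
This prime determines $\mathcal O_Y$, and hence $Y$.
It is a $\DD$-prime because $\delta\pp_Y\subseteq\pp_Y[Z]$ for all $\delta\in\Delta$.

By Corollary~\ref{relative}, for all but finitely many $Y$ the tuple $c$ lies in $\mathcal O_Y$, and there is a polynomial $q$ over $F$ such that $q(c)$ is a nonzero element of the maximal ideal of $\mathcal O_Y$.
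In other words, $f$ is defined at a generic point $b'$ of $Y$, and $q\big(f(b')\big)=0$ while $q\big(f(b)\big)\neq0$.
Let $W=\loc\big(f(b')/L_0\big)\subseteq V$.
Then $f^{-1}\big(W(\mathcal C)\big)$ contains $Y$.
It is a proper $\Delta$-subvariety of $X$, as the nonzero $\Delta$-rational function $q\circ f$ vanishes on it.
By Lemma~\ref{height}, $Y$ is one of its $L$-irreducible components.

Finally, if the constants of $L\langle X\rangle$ lie in $L$, then any nonzero $q(c)$ belongs to $L$ and so is a unit of $\mathcal O_Y$.
In that case every $Y$ is among the finitely many exceptions.
\end{proof}

\end{document}
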